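\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[A short proof of row-column mirror symmetry]{A short proof of row-column mirror symmetry for colored torus link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Conners \cite{Con23}: over any field, the row-colored and column-colored $y$-ified HOMFLYPT homologies of a positive torus link with one colored component differ by an exchange of two gradings. We compute the column side by running the recursion of Hogancamp--Mellit \cite{HM19} with a single Soergel bimodule in place of a projector. The recursion involves no curved complexes. The projector and the $y$-variables are restored at the end by parity.
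\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Transposing the Young diagrams that color a link inverts the quantum parameter in its HOMFLYPT polynomial. Gukov--Sto\v{s}i\'c \cite{GS12} and Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS18} predicted that this symmetry survives categorification, as an exchange of two of the three gradings on HOMFLYPT homology. Its natural setting is the $y$-ified homology of Gorsky--Hogancamp \cite{GH22}. Without colors, and in characteristic zero, this \emph{mirror symmetry} is known by work of Oblomkov--Rozansky \cite{OR19} and Gorsky--Hogancamp--Mellit \cite{GHM21}. Conners \cite{Con23} proved it over every field for positive torus links with one component colored by a row or a column. The purpose of this paper is to give a short proof of Conners's theorem.

\subsection{Colored HOMFLYPT Homology}

We record the quantum, homological and Hochschild gradings by $q$, $t$ and $a$, and put
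\[
Q=q^2,\qquad T=q^{-2}t^2,\qquad A=aq^{-2}.
\]
The symbol $\doteq$ means equality up to a monomial factor. To color a component by $\Sym^k$ or $\bigwedge^k$, one replaces it by $k$ parallel copies and inserts a $y$-ification of the row projector of \cite{Hog18} or of the column projector of \cite{AH17}. We recall the details in \S\ref{sec:projectors}. For torus links the answer is expressed by the following recursion, in which $|v|$ is the number of ones in a binary sequence $v$.

\begin{definition}[\cite{HM19}]\label{def:p}
For binary sequences $v,w$ with $|v|=|w|$, define $p(v,w)\in\mathbb{N}[A,Q,T^{\pm1},(1-Q)^{-1}]$ by the rules
\begin{enumerate}
\item $p(\emptyset,0^n)=p(0^n,\emptyset)=\left(\frac{1+A}{1-Q}\right)^n$;
\item $p(v1,w1)=(T^l+A)\,p(v,w)$, where $l=|v|=|w|$;
\item $p(v0,w1)=p(v,1w)$ and $p(v1,w0)=p(1v,w)$;
\item $p(v0,w0)=T^{-l}\big(p(1v,1w)+Q\,p(0v,0w)\big)$, where $l=|v|=|w|$.
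\end{enumerate}
\end{definition}

\begin{theorem}[Conners]\label{thm:main}
Let $\FF$ be any field and let $k,m,n\geq1$. Put $d=\gcd(m,n)$, $c=k+d-1$, and
\[
\mathcal{P}(A,Q,T)=\frac{p(1^k0^{cm/d-k},\,1^k0^{cn/d-k})}{(1-T)^c\prod_{i=1}^k(1-QT^{1-i})},
\]
with all denominators expanded as geometric series. Then, with coefficients in $\FF$,
\begin{align}
\dim HHH^y_{\Sym^k,\Sym^1,\dots,\Sym^1}(T(m,n))&\doteq\mathcal{P}(A,Q,T),\label{eq:row}\\
\dim HHH^y_{\bigwedge^k,\bigwedge^1,\dots,\bigwedge^1}(T(m,n))&\doteq\mathcal{P}(A,T,Q).\label{eq:column}
\end{align}
In particular, $Q\leftrightarrow T$ exchanges these two graded dimensions up to an overall normalization.
\end{theorem}

\subsection{Torus Link Homology via a Single Bimodule}

Apart from the passage to $y$-ified homology, \eqref{eq:row} is a computation of Hogancamp--Mellit, which we quote just as \cite{Con23} does. They insert a finite row projector into a family of braids indexed by pairs $(v,w)$. Each rule in Definition \ref{def:p} then comes from a local relation, and all connecting maps vanish by parity.

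The substance of the theorem is \eqref{eq:column}. Conners proves it by constructing a finite column projector with the same formal properties as the row projector. The natural candidate fails the parity test until it is $y$-ified, so the whole calculus has to be rebuilt for curved complexes. This requires explicit curved lifts of fork slides, $y$-ified partial traces and projectors twisted by permutations, as well as a recursive model of the infinite projector.

We use none of these. In place of a projector we insert the Soergel bimodule $W_l$ of the longest element of the symmetric group $\mathfrak{S}^l$. The cost is that a strand encircling $W_l$ produces three terms instead of two. Omitting shifts, they are
\[
W_{l+1}\xrightarrow{\ x_1-x_1'\ }W_{l+1}\xrightarrow{\ \mu\ }\one\sqcup W_l ,
\]
where $\mu$ is the quotient map. Parity alone does not control such a complex, so we strengthen the induction hypothesis: the homology is even \emph{and free over the variables attached to $W_l$}.

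Now follow the new strand around the braid closure. If it is joined to another strand of $W_{l+1}$, then the first map acts on homology as a difference $x_1-x_j$, which is injective by freeness. If it closes up on itself, then the first map acts by zero. In that case $\mu$ is split injective on homology, because multiplication by the monic polynomial $\prod_{j>1}(x_1-x_j)$ factors through it. In both cases parity and freeness persist, and both cases give the mirror image of rule (4). This is Theorem \ref{thm:recursion}. Two degenerate spectral sequences then lead to \eqref{eq:column}.

\subsection{Earlier Work}

The parity method is due to Elias--Hogancamp \cite{EH19}. The braids and braid moves of \S\ref{sec:moves} are those of \cite{HM19}, and the idea of running them on the column side while keeping track of closed components is from \cite{Con23}. The local relations of Section \ref{sec:local} are known in the language of singular Soergel bimodules. See \cite{RT21} for sliding and for the partial trace, and \cite[Theorem 3.24]{HRW21} for the three-term complex, which is also an input to \cite{Con23}. We give direct proofs valid over any field. The commutative algebra in Proposition \ref{prop:column} extends the computation for the unknot over $\mathbb{Q}$ in \cite{AH17}, and the principle that parity controls $y$-ification is from \cite{GH22}.

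In \cite{Con24}, Conners streamlines the treatment of the infinite projector and compares projector-colored homology with Webster--Williamson homology for all links. Parity of the latter for torus knots is deduced there from the $y$-ified recursion of \cite{Con23}, on which \cite{Con25} and \cite{Xu26} also rely. Our argument runs in the opposite direction. Its new ingredient is the freeness induction, and it uses no result from these four papers. We do not reprove the structural results on projectors in \cite{Con23}, since Theorem \ref{thm:main} does not need them.

\subsection{Structure}

Section \ref{sec:background} fixes conventions and defines the two colored homologies. Section \ref{sec:local} proves the local relations for $W_l$, and Section \ref{sec:recursion} carries out the recursion. Theorem \ref{thm:main} is deduced in Section \ref{sec:applications}.

\section{Categorical Background}\label{sec:background}

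\subsection{Bimodules and Rouquier Complexes}

Fix a field $\FF$ and let $R=R_N=\FF[x_1,\dots,x_N]$, with $\deg x_i=Q$. We regard $R$-bimodules as $\FF[x,x']$-modules, where $x_i'$ denotes the right action of $x_i$. All bimodules we meet are graded, and free as left and as right modules. A \emph{complex on $N$ strands} is a complex of such bimodules.

Juxtaposition denotes $\otimes_R$, and $\sqcup$ denotes $\otimes_\FF$. We write $\one_N$ for both $R_N$ and the trivial braid, and $\one=\one_1$. Products are read from right to left, corresponding to diagrams read from bottom to top. Monomials also denote grading shifts, so $t^jM$ is $M$ placed in homological degree $j$. Put
\[
\tau=Q^{-1}t,\qquad\text{so that}\quad \tau t=T.
\]

With $e_i$ the elementary symmetric polynomials, let
\[
W_l=R_l\otimes_{R_l^{\mathfrak{S}^l}}R_l=\FF[x,x']/\big(e_i(x)-e_i(x'):1\leq i\leq l\big),
\]
and let $B_i=\one_{i-1}\sqcup W_2\sqcup\one_{N-i-1}$. In both, $1$ has degree zero. The Rouquier complex $F(\beta)$ of a braid is the product of the complexes
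\[
F(\sigma_i)=Q^{-1}\big(B_i\xrightarrow{\,1\mapsto1\,}tR\big),\qquad
F(\sigma_i^{-1})=\big(Qt^{-1}R\xrightarrow{\,1\mapsto x_i-x_{i+1}'\,}B_i\big).
\]
It is well defined up to homotopy equivalence \cite{Rou04}. If $\beta$ is positive, then $F(\beta)$ has cohomology only in degree zero, because $B_i\to R$ is a split surjection of one-sided modules. The variables at the two ends of a strand of $\beta$ act by homotopic maps on $F(\beta)$; this is called \emph{dot sliding}.

We use Gaussian elimination freely. We also use the fact that the constituents of a finite one-sided convolution may be replaced by homotopy equivalent complexes \cite[\S2.1]{HM19}.

Let $X_{m,n}$ be the positive braid in which the first $m$ strands pass over the last $n$. Thus $X_{1,l}=\sigma_l\cdots\sigma_1$ and $X_{l,1}=\sigma_1\cdots\sigma_l$. The closure of $X_{m,n}$ is $T(m,n)$. For braids $\gamma,\gamma'$ on $m$ and $n$ strands we have
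\begin{equation}\label{eq:X}
\begin{gathered}
X_{i+j,n}=(X_{i,n}\sqcup\one_j)(\one_i\sqcup X_{j,n}),\qquad
X_{m,i+j}=(\one_i\sqcup X_{m,j})(X_{m,i}\sqcup\one_j),\\
X_{m,n}(\gamma\sqcup\gamma')=(\gamma'\sqcup\gamma)X_{m,n}.
\end{gathered}
\end{equation}

\subsection{Hochschild Cohomology}

The Hochschild cohomology $HH(M)$ of a bimodule is the cohomology of its Koszul complex on the elements $x_i-x_i'$, with exterior generators of degree $A$. For a complex $C$ we apply $HH$ termwise and write $HHH(C)$ for the homology of the result. The operators $x_i$ and $x_i'$ agree on $HH$. We need the following standard properties \cite{Kho07}, \cite[\S3]{Hog18}.
\begin{enumerate}
\item[(H1)] $HHH(UV)\cong HHH(VU)$.
\item[(H2)] For complexes $U,V$ on $N$ strands there is an $R_N$-linear isomorphism
\[
HHH\big((U\sqcup\one)F(\sigma_N)(V\sqcup\one)\big)\cong\tau\,HHH(UV).
\]
The same holds for $\sigma_N^{-1}$, with $A$ in place of $\tau$.
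\end{enumerate}
There are two evident symmetries. The \emph{vertical flip} $x_i\leftrightarrow x_i'$ reverses products and fixes each $F(\sigma_i)$. The \emph{horizontal flip} reverses the order of the indices and sends $F(\sigma_i)$ to $F(\sigma_{N-i})$. Both preserve $W_N$ and $HHH$. In particular, (H2) may also be applied to the first strand.

\subsection{Y-ification}

Let $C$ be a complex on $N$ strands and let $s\in\mathfrak{S}^N$. Take variables $y_1,\dots,y_N$ of degree $T$. A \emph{$y$-ification} $C^y$ of $C$ with permutation $s$ \cite{GH22} is given by an $\FF[x,x',y]$-linear endomorphism $\delta$ of $C[y]$, of degree $t$, which reduces to the differential of $C$ at $y=0$ and satisfies
\[
\delta^2=\sum_i(x_{s(i)}-x_i')\,y_i .
\]
Rouquier complexes have standard $y$-ifications, and a product of $y$-ifications is a $y$-ification of the product. After applying $HH$ and identifying the variables $y_i$ within each cycle of $s$, the map $\delta$ becomes a differential. Its homology is $HHH^y(C^y)$.

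We call a graded vector space \emph{even} if it is supported in even homological degrees, and \emph{parity} if some shift of it is even.

\begin{lemma}[cf.\ \cite{GH22}]\label{lem:parity}
Let $C$ be bounded below, and let $C^y$ be any $y$-ification whose permutation has $c$ cycles. There is a spectral sequence from $HHH(C)[y_1,\dots,y_c]$ to $HHH^y(C^y)$ with differentials of degree $t$. If $HHH(C)$ is parity, then it degenerates and
\[
\dim HHH^y(C^y)=(1-T)^{-c}\dim HHH(C).
\]
\end{lemma}

\begin{proof}
Filter by powers of the ideal $(y_1,\dots,y_c)$. Since $C$ is bounded below, this filtration is finite in each homological degree. The variables $y_i$ are even and the differentials are odd.
\end{proof}

\subsection{Projectors and Colored Homology}\label{sec:projectors}

The column projector $P_{1^k}$ of \cite{AH17} is a free resolution of $R_k$ as a module over the ring $W_k$. Colored homology uses its dual $P_{1^k}^\vee$, which up to a shift is $\mathrm{Hom}_{W_k}(P_{1^k},W_k)$. To write it down, choose homogeneous polynomials $f_{ij}$ with
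\begin{equation}\label{eq:fij}
e_i(x)-e_i(x')=\sum_{j=1}^kf_{ij}(x,x')\,(x_j-x_j').
\end{equation}
The sequences $(e_i(x)-e_i(x'))_i$ and $(x_j-x_j')_j$ are both regular. By Tate's theorem \cite[Theorem 4]{Tat57}, we obtain a free resolution by adjoining to $W_k$ exterior variables $\vartheta_j$ with boundaries $x_j-x_j'$, and then divided power variables with boundaries $\sum_jf_{ij}\vartheta_j$. Dualizing gives
\begin{equation}\label{eq:tate}
\begin{gathered}
P_{1^k}^\vee=W_k\otimes\textstyle\bigwedge[\theta_1,\dots,\theta_k]\otimes\FF[u_1,\dots,u_k],\\
\text{with differential}\quad\sum_j(x_j-x_j')\,\theta_j+\sum_{i,j}f_{ij}\,u_i\,\theta_j^\vee .
\end{gathered}
\end{equation}
Here $\deg\theta_j=\tau$, $\deg u_i=Q^{1-i}T$, and $\theta_j^\vee$ is contraction. By a \emph{$y$-ified column projector} we mean any $y$-ification, with trivial permutation, of any bounded below complex homotopy equivalent to a shift of $P_{1^k}^\vee$. This includes the one used in \cite{Con23}. An example is obtained by adding $\sum_jy_j\theta_j^\vee$ to the differential in \eqref{eq:tate}; compare \cite{Elb22}.

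For a positive braid $\gamma$ with $e$ crossings put $F_+(\gamma)=\tau^{-e}F(\gamma)$, so that $F_+(\sigma_i)=(t^{-1}B_i\to R)$. Let $FT$ be the full twist on $k$ strands, and let $\iota\colon R_k\to F_+(FT)$ be the inclusion of the term of degree zero. The row projector $P_k$ of \cite{Hog18} is the mapping telescope of the maps
\[
\mathrm{id}\otimes\iota\colon F_+(FT)^j\longrightarrow F_+(FT)^{j+1},\qquad j\geq0 .
\]
As in \cite{Con23}, a \emph{$y$-ified row projector} is the telescope formed in the same way from a lift of $\iota$ to a closed morphism of $y$-ifications. Such lifts exist. Indeed, $\iota$ is a cocycle of Hochschild degree zero in $HH(F_+(FT))$, and $HHH(F(FT))$ is parity \cite{EH19}, so every cocycle lifts by Lemma \ref{lem:parity}.

A \emph{marked braid} is a braid $\beta$ with a point chosen on one strand, away from the crossings. Given a complex $Z$ on $k$ strands, we form $F(\beta;Z)$ by replacing the marked component of the closure with $k$ parallel copies, taking the Rouquier complex, and inserting $Z$ at the marked point.

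\begin{definition}\label{def:colored}
Let $\mathcal{L}$ be the closure of a marked braid $\beta$. A $y$-ified row projector gives a $y$-ification of $F(\beta;P_k)$, and $HHH^y_{\Sym^k,\Sym^1,\dots,\Sym^1}(\mathcal{L})$ is its $y$-ified homology. The space $HHH^y_{\bigwedge^k,\bigwedge^1,\dots,\bigwedge^1}(\mathcal{L})$ is defined in the same way from a $y$-ified column projector.
\end{definition}

We prove Theorem \ref{thm:main} for every choice of marked braid and of $y$-ified projectors. Thus we do not assume any invariance property of the $y$-ified colored theories.

\section{The Longest Bimodule}\label{sec:local}

Throughout this section we fix $l\geq0$ and write $W=W_{l+1}$.

\subsection{Absorbing and Sliding}

For $1\leq j\leq l$ we have
\begin{equation}\label{eq:WB}
WB_j=W[\xi]\big/\big((\xi-x_j')(\xi-x_{j+1}')\big),
\end{equation}
where $\xi$ is the variable $x_j$ acting between the two factors. The differential of $F(\sigma_j)$ sends $\xi$ to $x_j'$. The differential of $F(\sigma_j^{-1})$ sends $1$ to $\xi-x_{j+1}'$.

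\begin{lemma}\label{lem:absorb}
For every braid $\gamma$ on $l+1$ strands, $WF(\gamma)\simeq W\simeq F(\gamma)W$.
\end{lemma}

\begin{proof}
The $W$-module $WB_j$ is free on $1$ and $\xi-x_j'$, and the differential of $WF(\sigma_j)$ sends these to $1$ and $0$. Hence $WF(\sigma_j)\simeq W$. The rest follows from the invertibility of $F(\sigma_j)$ and the vertical flip.
\end{proof}

For $0\leq j\leq l+1$ define
\[
\pi_j=\prod_{i=1}^j(x_1-x_i'),\qquad G_j=W/(\pi_j).
\]
Then $G_0=0$ and $G_1=\one\sqcup W_l$. Also $G_{l+1}=W$, because $x_1$ is a root of
\[
\chi(z):=\prod_{i=1}^{l+1}(z-x_i)=\prod_{i=1}^{l+1}(z-x_i')\in W[z].
\]

\begin{lemma}\label{lem:fan}
For $1\leq j\leq l+1$ there are homotopy equivalences
\begin{align}
G_1F(\sigma_1\cdots\sigma_{j-1})&\simeq Q^{1-j}\big(G_j\xrightarrow{\,1\,}tG_{j-1}\big),\label{eq:plus}\\
G_1F(\sigma_1^{-1}\cdots\sigma_{j-1}^{-1})&\simeq\big(Qt^{-1}G_{j-1}\xrightarrow{\,x_1-x_j'\,}G_j\big).\label{eq:minus}
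\end{align}
\end{lemma}

\begin{proof}
Both are trivial for $j=1$. We pass from $j$ to $j+1$. Put $\eta=x_1-\xi$ in \eqref{eq:WB}. Then $WB_j$ is free over $W$ on $1$ and $\eta$, and
\[
\eta^2\in-(x_1-x_j')(x_1-x_{j+1}')+W\eta .
\]
The bimodule $G_jB_j$ is the quotient of $WB_j$ by the ideal generated by $\pi_{j-1}\eta$. Over $W$ this ideal is spanned by $\pi_{j-1}\eta$ and $\pi_{j-1}\eta^2$, and hence by $\pi_{j-1}\eta$ and $\pi_{j+1}$. Similarly, $G_{j-1}B_j$ is the quotient by $\pi_{j-1}$. Therefore
\[
G_jB_j=G_{j+1}\oplus G_{j-1}\eta,\qquad G_{j-1}B_j=G_{j-1}\oplus G_{j-1}\eta .
\]

Multiply \eqref{eq:plus} by $F(\sigma_j)$ and \eqref{eq:minus} by $F(\sigma_j^{-1})$. Omitting shifts, we obtain the total complexes of the two squares
\[
\begin{CD}
G_{j+1}\oplus G_{j-1}\eta@>>>G_j\\
@V{1}VV@VV{1}V\\
G_{j-1}\oplus G_{j-1}\eta@>>>G_{j-1}
\end{CD}
\qquad\qquad
\begin{CD}
G_{j-1}@>>>G_{j-1}\oplus G_{j-1}\eta\\
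@V{x_1-x_j'}VV@VV{\eta}V\\
G_j@>>>G_{j+1}\oplus G_{j-1}\eta
\end{CD}
\]
The horizontal maps send $1$ to $1$ in the first square, and $1$ to $(x_1-x_{j+1}')-\eta$ in the second.

In the first square, cancel the two summands $G_{j-1}\eta$ against each other. Then cancel the two copies of $G_{j-1}$ in the bottom row. This leaves the quotient map $G_{j+1}\to G_j$.

In the second square, cancel the top left corner against the top right summand $G_{j-1}\eta$. Then cancel the top right summand $G_{j-1}$ against the bottom right summand $G_{j-1}\eta$. This leaves $x_1-x_{j+1}'\colon G_j\to G_{j+1}$.

No correction terms arise. The reason is that the vertical maps between the direct sums send $1$ to $1$ in the first square and $1$ to $\eta$ in the second, with no component in the other summand.
\end{proof}

\begin{corollary}\label{cor:slide}
The bimodule $W_l$ slides over and under strands:
\[
(\one\sqcup W_l)F(X_{l,1})\simeq F(X_{l,1})(W_l\sqcup\one),\qquad
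F(X_{1,l})(\one\sqcup W_l)\simeq(W_l\sqcup\one)F(X_{1,l}).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:plus}, the first complex is equivalent to $Q^{-l}(W\to tW/(\pi_l))$. Apply both flips to this equivalence. We find that $F(X_{l,1})(W_l\sqcup\one)$ has the same description, with $\pi_l$ replaced by $\prod_{i=2}^{l+1}(x_{l+1}'-x_i)$. These two elements of $W$ are equal, since each is the value of the polynomial $(\chi(z_1)-\chi(z_2))/(z_1-z_2)$ at $(x_1,x_{l+1}')$. The second equivalence is the vertical flip of the first.
\end{proof}

Multiplying by inverse braids gives the corresponding statements for negative crossings.

\subsection{The Jucys--Murphy Braid}

Let $L=X_{l,1}X_{1,l}$ be the pure braid in which the first strand encircles the other $l$. Let $\mu\colon W\to\one\sqcup W_l$ be the quotient map.

\begin{proposition}\label{prop:JM}
For $l\geq1$,
\[
(\one\sqcup W_l)F(L)\simeq Q^{-l}\Big(W_{l+1}\xrightarrow{\,x_1-x_1'\,}\tau W_{l+1}\xrightarrow{\ \mu\ }T(\one\sqcup W_l)\Big).
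\]
\end{proposition}

\begin{proof}
Let $D$ be the total complex of the square
\[
\begin{CD}
W@>{x_1-x_{l+1}'}>>\tau W\\
@V{1}VV@VV{1}V\\
tG_l@>{x_1-x_{l+1}'}>>TW.
\end{CD}
\]
Cancelling the right column and using \eqref{eq:plus} gives $G_1F(X_{l,1})\simeq Q^{-l}D$. By \eqref{eq:minus}, the bottom row is equivalent to $TG_1F(X_{1,l}^{-1})$.

Now multiply on the right by $F(X_{1,l})$. The bottom row becomes $TG_1$, and each of the two top terms is unchanged by Lemma \ref{lem:absorb}. Hence
\[
G_1F(L)\simeq Q^{-l}(W\to\tau W\to TG_1)
\]
for some bimodule maps. For degree reasons, the first is multiplication by a linear form and the second is a scalar multiple of $\mu$. Since $L$ is positive, the complex is exact in degrees $1$ and $2$. So the scalar is nonzero, and the linear form generates $\ker\mu=(x_1-x_1')$. Rescaling the terms gives the stated maps.
\end{proof}

Since $\pi_{l+1}=0$ in $W$, there is also a bimodule map in the opposite direction to $\mu$:
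\begin{equation}\label{eq:zip}
\nu\colon\one\sqcup W_l\to W_{l+1},\qquad 1\mapsto\prod_{j=2}^{l+1}(x_1-x_j').
\end{equation}

\subsection{The Partial Trace}

\begin{proposition}\label{prop:trace}
For complexes $U,V$ on $N\geq l$ strands there is an $R_{N+1}$-linear isomorphism
\begin{multline*}
HHH\big((U\sqcup\one)(\one_{N-l}\sqcup W_{l+1})(V\sqcup\one)\big)\\
\cong(Q^l+A)\,HHH\big(U(\one_{N-l}\sqcup W_l)V\big)[x_{N+1}].
\end{multline*}
\end{proposition}

\begin{proof}
Write $z,z'$ for the variables of the last strand of $W$, and $x,x'$ for those of the other $l$ strands. The Koszul factor of the last strand turns $W$ into the two-term complex $z-z'\colon W\to AW$, placed in the Hochschild direction.

Put $\Delta_i=e_i(x)-e_i(x')$, so that $\Delta_0=\Delta_{l+1}=0$. Resolve $W$ by the Koszul complex of its defining relations. This shows that the two-term complex is quasi-isomorphic to $A$ times the Koszul complex over $\FF[x,x',z]$ of the elements
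\[
e_i(x,z)-e_i(x',z)=\Delta_i+z\Delta_{i-1},\qquad1\leq i\leq l+1 .
\]
A unitriangular change of generators replaces these by $\Delta_1,\dots,\Delta_l,0$. The last exterior generator has degree $a^{-1}Q^{l+1}=A^{-1}Q^l$. So the two-term complex is quasi-isomorphic to $(A+Q^l)W_l[z]$ with zero differential.

These quasi-isomorphisms remain quasi-isomorphisms after tensoring with the terms of $U$ and $V$ and with the other Koszul factors. They commute with the differentials of $U$ and $V$, and the claim follows.
\end{proof}

\section{The Recursion}\label{sec:recursion}

\subsection{Braid Moves}\label{sec:moves}

Consider a product of Rouquier complexes with one copy of $W_l$ inserted on $l$ adjacent strands, which we picture as a box. Closing the diagram and deleting the box leaves $l$ \emph{arcs} and some number of \emph{circles}. By dot sliding, all variables along one arc act on $HHH$ by the same operator. Thus $HHH$ is a module over a polynomial ring with one variable for each arc, which we call the \emph{arc ring}. Its generators are the $l$ variables at the top of the box. The variables at the bottom of the box are the same operators in a possibly different order.

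Let $v$ be a binary sequence with $m$ zeros and $l$ ones. Let $\alpha_v$ be the positive permutation braid that takes the first $m$ strands to the positions of the zeros and the last $l$ strands to the positions of the ones, preserving the order within each group. Let $\beta_v$ be its vertical flip. Then
\begin{equation}\label{eq:alpha}
\begin{aligned}
\alpha_{v1}&=\alpha_v\sqcup\one,&\qquad\alpha_{v0}&=(\alpha_v\sqcup\one)(\one_m\sqcup X_{1,l}),\\
\alpha_{0v}&=\one\sqcup\alpha_v,&\alpha_{1v}&=(\one\sqcup\alpha_v)(X_{m,1}\sqcup\one_l).
\end{aligned}
\end{equation}
The flip, which exchanges $X_{i,j}$ and $X_{j,i}$, gives the corresponding identities for $\beta_v$.

\begin{definition}
Suppose that $v$ has $m$ zeros, $w$ has $n$ zeros, and $|v|=|w|=l$. For a complex $Z$ on $l$ strands put
\[
\CC(v,w;Z)=F(\one_n\sqcup\alpha_v)\,\big(F(X_{m,n})\sqcup Z\big)\,F(\one_m\sqcup\beta_w).
\]
Write $\CC(v,w)=\CC(v,w;W_l)$, let $r(v,w)$ be its number of circles, and set
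\[
H(v,w)=\tau^{\,r(v,w)-m-n}\,HHH(\CC(v,w)).
\]
\end{definition}

The vertical flip gives $H(v,w)\cong H(w,v)$, compatibly with arcs and circles.

\begin{lemma}\label{lem:moves}
Let $l=|v|$. Whenever the left side is defined, we have
\begin{enumerate}
\item[(a)] $HHH(\CC(v1,w1))\cong(Q^l+A)\,HHH(\CC(v,w))[x]$;
\item[(b)] $HHH(\CC(v0,w1))\cong\tau\,HHH(\CC(v,1w))$;
\item[(c)] $HHH(\CC(v0,w0))\cong\tau\,HHH\big(\CC(1v,1w;(\one\sqcup W_l)F(L))\big)$;
\item[(d)] $HHH(\CC(0v,0w))\cong\tau\,HHH\big(\CC(1v,1w;\one\sqcup W_l)\big)$.
\end{enumerate}
In each case the two diagrams have the same number of circles, and the isomorphism respects the arc rings. In \textup{(a)}, $x$ is the variable of the additional arc.
\end{lemma}

\begin{proof}
Let $v$ and $w$ have $m$ and $n$ zeros. Part (a) is Proposition \ref{prop:trace}.

For (b) and (c), let $w'$ be $w1$ or $w0$, and let $j$ be the length of $w$. Expand $\alpha_{v0}$ by \eqref{eq:alpha}, and slide the box past the strand which ends at the top right corner. Corollary \ref{cor:slide} and \eqref{eq:X} give
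\[
\CC(v0,w')\simeq(\CC(v,w')\sqcup\one)\,F(\one_m\sqcup X_{1,j+1}).
\]
By (H2), its homology is $\tau\,HHH\big(\CC(v,w')F(\one_m\sqcup X_{1,j})\big)$. The last factor changes $\beta_{w'}$ into $\beta_{w'}X_{1,j}$. We have
\[
(\beta_w\sqcup\one)X_{1,j}=X_{1,j}(\one\sqcup\beta_w)=(\one_n\sqcup X_{1,|w|})\beta_{1w},
\]
and therefore
\[
\beta_{w1}X_{1,j}=(\one_n\sqcup X_{1,l-1})\beta_{1w}\ \text{ in (b)},\qquad
\beta_{w0}X_{1,j}=(\one_n\sqcup L)\beta_{1w}\ \text{ in (c)}.
\]
The box absorbs $X_{1,l-1}$ by Lemma \ref{lem:absorb}, which proves (b). Part (c) follows from the further identity
\[
(\one_{n+1}\sqcup\alpha_v)(X_{m,n+1}\sqcup\one_l)=(\one_n\sqcup\alpha_{1v})(X_{m,n}\sqcup\one_{l+1}).
\]

For (d), write $X_{m+1,n+1}=(\one\sqcup X_{m+1,n})\,\sigma_1\,(\one\sqcup X_{m,1}\sqcup\one_n)$. This $\sigma_1$ is the only crossing of $\CC(0v,0w)$ in the first position. Removing it by (H2) replaces $X_{m+1,n+1}$ with
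\begin{equation}\label{eq:Y}
Y_{m,n}:=X_{m+1,n}(X_{m,1}\sqcup\one_n)=(\one_n\sqcup X_{m,1})(X_{m,n}\sqcup\one)(\one_m\sqcup X_{1,n}).
\end{equation}
The resulting complex is
\[
F(\one_{n+1}\sqcup\alpha_v)\,\big(F(Y_{m,n})\sqcup W_l\big)\,F(\one_{m+1}\sqcup\beta_w),
\]
which is $\CC(1v,1w;\one\sqcup W_l)$ by \eqref{eq:alpha}.

None of these operations creates or destroys a circle. The arc ring is generated by the outer variables at the upper ends of the strands leaving the box. Bimodule homotopy equivalences and the isomorphisms (H2) used above are linear in these variables.
\end{proof}

\subsection{Parity and Freeness}

Write $\bar p(v,w)$ for the result of exchanging $Q$ and $T$ in $p(v,w)$.

\begin{theorem}\label{thm:recursion}
Let $|v|=|w|=l$ and $r=r(v,w)$. Then $H(v,w)$ is even, it is free over the arc ring, and
\[
\dim H(v,w)=\frac{(1-T)^r}{(1-Q)^{r+l}}\;\bar p(v,w).
\]
\end{theorem}

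\begin{proof}
Put $h(v,w)=(1-Q)^{r+l}(1-T)^{-r}\dim H(v,w)$. We prove evenness and freeness, and we check that $h$ obeys the rules of Definition \ref{def:p} with $Q$ and $T$ exchanged. We use lexicographic induction on the total length of the two sequences, then the total number of zeros, then the number of trailing zeros of the first sequence.

If one sequence is empty and the other is $0^n$, then the complex is $R_n$, $r=n$ and $l=0$. Its homology is even of dimension $(1+A)^n(1-Q)^{-n}$, which gives rule (1). Lemma \ref{lem:moves}(a) settles the pairs $(v1,w1)$ and gives rule (2). Lemma \ref{lem:moves}(b) and the flip give $H(v0,w1)\cong H(v,1w)$ and $H(v1,w0)\cong H(1v,w)$. This settles those pairs and gives rule (3).

It remains to treat $(v0,w0)$, where $|v|=|w|=l$. Let $x_1,\dots,x_{l+1}$ and $x_1',\dots,x_{l+1}'$ be the variables at the top and bottom of the box in $\CC(1v,1w)$. Put $\epsilon=1$ if $x_1$ and $x_1'$ lie on the same arc, and $\epsilon=0$ otherwise. Replacing $W_{l+1}$ by $\one\sqcup W_l$ creates exactly $\epsilon$ new circles. Since $L$ is pure, Lemma \ref{lem:moves}(c),(d) gives
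\[
r(v0,w0)=r(0v,0w)=r(1v,1w)+\epsilon .
\]

Suppose $l=0$. Then $\epsilon=1$, and Lemma \ref{lem:moves}(c) reads $H(v0,w0)\cong H(1v,1w)$. This is even by induction, freeness is vacuous, and $(1-T)h(v0,w0)=h(1v,1w)$. Since $(0v,0w)=(v0,w0)$ here, this is rule (4).

Now suppose $l\geq1$, and put $S=\FF[x_2,\dots,x_{l+1}]$. Lemma \ref{lem:moves} identifies $S$ with the arc rings of $\CC(v0,w0)$ and $\CC(0v,0w)$. The pair $(1v,1w)$ has fewer zeros than $(v0,w0)$, and $0v$ has fewer trailing zeros than $v0$. By induction,
\[
H_1:=H(1v,1w)\quad\text{and}\quad H_0:=H(0v,0w)
\]
are even, $H_1$ is free over $S[x_1]$, and $H_0$ is free over $S$. Substitute Proposition \ref{prop:JM} into Lemma \ref{lem:moves}(c) and filter by its three terms. Using Lemma \ref{lem:moves}(d), we obtain a spectral sequence of $S$-modules converging to $H(v0,w0)$, with first page
\begin{equation}\label{eq:E1}
Q^{-l}\Big(\tau^{\epsilon-1}H_1\xrightarrow{\,x_1-x_1'\,}\tau^{\epsilon}H_1\xrightarrow{\ \mu\ }TH_0\Big).
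\end{equation}

\textbf{Case 1:} $\epsilon=0$. On $H_1$ we have $x_1'=x_j$ for some $j\geq2$. Hence the first map in \eqref{eq:E1} is injective, and its cokernel $H_1/(x_1-x_j)H_1$ is free over $S$. The second map has odd degree and both its source and target are even, so it vanishes. The second page is thus even and free over $S$, of dimension
\[
Q^{-l}\big((1-Q)\dim H_1+T\dim H_0\big).
\]

\textbf{Case 2:} $\epsilon=1$. On $H_1$ we have $x_1'=x_1$, and $x_2',\dots,x_{l+1}'$ are a permutation of $x_2,\dots,x_{l+1}$. So the first map in \eqref{eq:E1} vanishes. By \eqref{eq:zip}, the composite $\nu\mu$ acts on $H_1$ as
\[
\prod_{j=2}^{l+1}(x_1-x_j)\in S[x_1].
\]
This polynomial is monic in $x_1$, and $H_1$ is free over $S[x_1]$. Division with remainder therefore gives an $S$-linear left inverse of $\nu\mu$, and hence of $\mu$. It follows that the middle term of \eqref{eq:E1}, which is the only odd one, does not survive. The cokernel of $\mu$ is a graded direct summand of $H_0$, so it is free over $S$. The second page is again even and free over $S$. Since $\tau t=T$, its dimension is
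\[
Q^{-l}\big((1-T)\dim H_1+T\dim H_0\big).
\]

In both cases the second page is even, so the spectral sequence degenerates there. Thus $H(v0,w0)$ is even. It is an extension of free $S$-modules, so it is free. Finally, multiply either dimension formula by $(1-Q)^{r+l}(1-T)^{-r}$, where $r=r(v0,w0)$. In both cases the result is
\[
h(v0,w0)=Q^{-l}\big(h(1v,1w)+T\,h(0v,0w)\big),
\]
which is rule (4).
\end{proof}

\begin{example}
The pair $(10,100)$ describes the trefoil and falls under Case 1, with $H_1\cong H(11,11)$ and $H_0\cong H(1,1)$. The pair $(10,10)$ describes the Hopf link and falls under Case 2, with $H_1=H(11,11)$ and $H_0=H(01,01)$. We recover the familiar series
\[
\frac{(1+A)(Q+T+A)}{Q(1-Q)}\qquad\text{and}\qquad\frac{(1+A)(Q+T-QT+A)}{Q(1-Q)^2}.
\]
\end{example}

\section{Applications to Link Homology}\label{sec:applications}

Let $k,m,n,d,c$ be as in Theorem \ref{thm:main}, and let $\beta$ be any marked braid whose closure is $T(m,n)$. The closure of its cable has $c$ components. From now on,
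\[
v=1^k0^{cm/d-k},\qquad w=1^k0^{cn/d-k}.
\]

\subsection{Cables of Torus Links}

\begin{lemma}\label{lem:cable}
For $Z=W_k$ and for $Z=P_k$ we have $HHH(F(\beta;Z))\cong HHH(\CC(v,w;Z))$ up to a shift. For $Z=W_k$ the isomorphism respects the arc rings. Moreover, $r(v,w)=d-1$.
\end{lemma}

\begin{proof}
We first recall the usual argument that the left side does not depend on $\beta$. Both choices of $Z$ slide over and under strands and absorb braids up to a shift. For $W_k$ this is Corollary \ref{cor:slide} and Lemma \ref{lem:absorb}, and for $P_k$ it is proved in \cite{Hog18}. Sliding and (H1) allow us to conjugate $\beta$ and to move the marked point along its component. The components of $T(m,n)$ are permuted transitively by isotopies. So, by Markov's theorem, it remains to consider stabilization.

On an unmarked component, stabilization is (H2). On the marked component it adds $k$ strands and a factor $X_{k,k}^{\pm1}$ to the cable. By \eqref{eq:X}, removing the last strand of $X_{j,k}$ by (H2) leaves $(X_{1,k-1}\sqcup\one_{j-1})X_{j-1,k}$, and likewise for the inverse braids. So $k$ applications of (H2) replace $X_{k,k}^{\pm1}$ by a braid on the $k$ parallel strands. We slide $Z$ next to this braid and absorb it.

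We may therefore take $\beta$ to be the braid $Y_{m-1,n-1}$ of \eqref{eq:Y}, which is a destabilization of $X_{m,n}$. It reverses the order of three blocks of $m-1$, $1$ and $n-1$ strands. Mark the middle strand where it passes the factor $X_{m-1,n-1}$ in \eqref{eq:Y}. The permutation of $\beta$ preserves positions modulo $d$ and has $d$ cycles, so its cycles are the residue classes. The marked component thus consists of the strands starting at multiples of $d$. It has $m/d-1$ strands in the first block and $n/d-1$ in the last.

After cabling, the three blocks have sizes $cm/d-k$, $k$ and $cn/d-k$. Hence $F(\beta;Z)=\CC(v,w;Z)$. The circles are the $d-1$ unmarked components.
\end{proof}

\subsection{Column Colored Torus Link Homology}

\begin{proposition}\label{prop:column}
The space $HHH(F(\beta;P_{1^k}^\vee))$ is parity, and
\[
\dim HHH(F(\beta;P_{1^k}^\vee))\doteq\left(\frac{1-T}{1-Q}\right)^{c}\frac{\bar p(v,w)}{\prod_{i=1}^k(1-Q^{1-i}T)}.
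\]
\end{proposition}

\begin{proof}
Let $H=HHH(F(\beta;W_k))$. By Lemma \ref{lem:cable} and Theorem \ref{thm:recursion}, $H$ is parity and free over the arc ring $R_k$, and
\begin{equation}\label{eq:dimH}
\dim H\doteq(1-T)^{d-1}(1-Q)^{-c}\,\bar p(v,w).
\end{equation}
In a cable each arc returns to the position from which it left the box. Hence $x_j=x_j'$ on $H$ for all $j$.

Filter $HH(F(\beta;P_{1^k}^\vee))$ by the homological degree of the projector. The Rouquier complex of the cable is bounded, so this filtration is finite in each homological degree. By \eqref{eq:tate}, the first page of the spectral sequence is $H\otimes\bigwedge[\theta]\otimes\FF[u]$ with differential $\sum_jg_j\theta_j^\vee$, where
\[
g_j=\sum_if_{ij}(x,x)\,u_i=\sum_i\frac{\partial e_i}{\partial x_j}\,u_i\in R_k[u].
\]
The second equality comes from differentiating \eqref{eq:fij}. So the first page is the Koszul complex of $g_1,\dots,g_k$ on the free $R_k[u]$-module $H[u]$.

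We claim that the $g_j$ cut out a locus of codimension $k$. Work over the algebraic closure of $\FF$, and fix a point $x$ with exactly $s$ distinct coordinates. Up to signs, the coefficients of the linear form $g_j$ are those of the polynomial $\prod_{i\neq j}(z-x_i)$. After division by $\prod_i(z-x_i)$, these polynomials become the fractions $1/(z-x_j)$, which span a space of dimension $s$. So the solutions $u$ form a space of dimension $k-s$. Such points $x$ form a set of dimension $s$. The locus therefore has dimension $k$ in affine $2k$-space, as claimed.

Since $R_k[u]$ is Cohen--Macaulay, the Koszul complex has homology only in exterior degree zero. The second page is $H[u]/(g_1,\dots,g_k)H[u]$. It is parity, so the spectral sequence degenerates. Each $g_j$ has degree $T$, so the dimension of this page is
\[
\dim H\cdot\frac{(1-T)^k}{\prod_{i=1}^k(1-Q^{1-i}T)}.
\]
Now substitute \eqref{eq:dimH}.
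\end{proof}

\subsection{Row Colored Torus Link Homology}

We quote the undeformed computation for the row projector. It is proved over $\mathbb{Z}$ and holds over any field by extension of scalars.

\begin{theorem}[{\cite[Theorem 3.5 and \S4]{HM19}, \cite{Hog18}}]\label{thm:HM}
There is a bounded complex $K_k$ of Bott--Samelson bimodules on $k$ strands such that:
\begin{enumerate}
\item[(a)] $\dim HHH(\CC(v',w';K_k))\doteq p(v',w')$ whenever $|v'|=|w'|=k$.
\item[(b)] Up to a shift, $P_k$ is homotopy equivalent to $K_k\otimes\FF[u_1',\dots,u_k']$ with its differential twisted by terms that raise the polynomial degree in $u'$. Here $\deg u_i'=QT^{1-i}$.
\end{enumerate}
\end{theorem}

The \emph{$Q$-degree} of a monomial is its exponent of $Q$ when it is written in terms of $A,Q,T$. Thus $T$ has $Q$-degree $0$, while $t$ and $\tau^{-1}$ have $Q$-degree $\frac12$.

\begin{corollary}\label{cor:row}
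The space $HHH(F(\beta;P_k))$ is parity, and
\[
\dim HHH(F(\beta;P_k))\doteq\frac{p(v,w)}{\prod_{i=1}^k(1-QT^{1-i})}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:cable} and Theorem \ref{thm:HM}(b), and filter by polynomial degree in $u'$. This filtration is finite in each tridegree, since every $u_i'$ has $Q$-degree $1$. The first page is $HHH(\CC(v,w;K_k))[u']$, which is parity by Theorem \ref{thm:HM}(a).
\end{proof}

The telescope $P_k$ is not bounded below, so Lemma \ref{lem:parity} does not apply to it directly. The following convergence argument shows that the conclusion still holds.

\begin{lemma}\label{lem:telescope}
For any $y$-ified row projector,
\[
\dim HHH^y_{\Sym^k,\Sym^1,\dots,\Sym^1}(T(m,n))=(1-T)^{-c}\dim HHH(F(\beta;P_k)).
\]
\end{lemma}

\begin{proof}
For a complex $Z$ on $k$ strands, let $\lambda(Z)$ be the infimum of the $Q$-degrees occurring in $HHH(F(\beta;Z))$. If $Z$ is a bounded complex of finitely generated bimodules, then $\lambda(Z)>-\infty$.

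Fix a Bott--Samelson bimodule $M$. We first show that $\lambda(F_+(\gamma)M)$ has a lower bound independent of the positive braid $\gamma$. By Lemma \ref{lem:absorb}, $F_+(\sigma_i^2)$ is equivalent to a convolution of $F_+(\sigma_i)$ and $\tau^{-1}t^{-1}B_i$. Also $t^{-1}B_i$ is equivalent to the cone of $R\to F_+(\sigma_i)$. So $F_+(\sigma_i^2)$ is equivalent to a convolution of
\[
F_+(\sigma_i),\qquad\tau^{-1}F_+(\sigma_i),\qquad T^{-1}R,
\]
and none of these shifts has negative $Q$-degree. A positive braid which is not a permutation braid can be written as $\gamma'\sigma_i^2\gamma''$ with $\gamma',\gamma''$ positive. Induction on length thus reduces the bound to the finitely many permutation braids.

The cone of $\iota$ is equivalent to a finite convolution of shifted bimodules $B_iM'$, with $M'$ Bott--Samelson. Write $FT=\gamma_i\sigma_i$ with $\gamma_i$ positive. Since $FT$ is central, $FT^j=\gamma_i^j\sigma_i^j$, and so
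\[
F_+(FT)^jB_iM'\simeq\tau^{-j}F_+(\gamma_i^j)B_iM'.
\]
Hence $\lambda\big(F_+(FT)^j\,\mathrm{Cone}(\iota)\big)\geq j/2-b$ for a constant $b$. By the spectral sequence of Lemma \ref{lem:parity}, the same bound holds for the $y$-ified homology of this bounded complex, since the $y_i$ have $Q$-degree zero.

Put $C_j=F(\beta;F_+(FT)^j)$, and fix a number $e$. The homology of a telescope is the colimit of the homologies of its terms. So for large $j$, the spaces $HHH(C_j)$ and $HHH^y(C_j^y)$ agree in $Q$-degrees at most $e+1$ with the corresponding homologies of the telescope. By Corollary \ref{cor:row}, $HHH(C_j)$ is parity in this range. Therefore the spectral sequence of Lemma \ref{lem:parity} for $C_j$ has no nonzero differential into or out of a $Q$-degree at most $e$. This proves the formula in those $Q$-degrees, and $e$ was arbitrary.
\end{proof}

\subsection{Mirror Symmetry}

\begin{proof}[Proof of Theorem \ref{thm:main}]
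Corollary \ref{cor:row} and Lemma \ref{lem:telescope} give \eqref{eq:row}. The column-colored homology is $HHH^y$ of a $y$-ification of a bounded below complex that is homotopy equivalent to a shift of $F(\beta;P_{1^k}^\vee)$. Its permutation has $c$ cycles. By Proposition \ref{prop:column} and Lemma \ref{lem:parity}, its dimension is, up to a monomial,
\[
\frac{\bar p(v,w)}{(1-Q)^c\prod_{i=1}^k(1-TQ^{1-i})}=\mathcal{P}(A,T,Q).
\]
This is \eqref{eq:column}.
\end{proof}

\end{document}
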